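\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main-thm}{Main Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vph}{\varphi}
\newcommand{\sqed}{\hfill$\diamond$}

\title{The Structure of $(2m,m)$-Choosable Graphs for Every $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(2m,m)$-choosable graphs have been characterized when $m$ is odd and when
$m=2$. We describe them for every $m$. Let $q$ be the least positive integer
that does not divide $m$, and define $\lambda$ by $\lambda^\lambda=q$. Let $\rho$
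be the order of the core of a connected bipartite graph, where each maximal path
of degree 2 vertices counts as one vertex. The graph is $(2m,m)$-choosable if
$\rho\le c\lambda$ and is not if $\rho\ge C\lambda$, for absolute constants $c$
and $C$. Consequently, for each $m$ the $(2m,m)$-choosable graphs are
characterized by a finite list, which can be computed in time $m^{o(1)}$. For
complete bipartite graphs the threshold is $(2+o(1))\lambda$.
\end{abstract}

\section{Introduction}

\subsection{History}

Graphs in this paper are finite and simple. An \emph{$a$-assignment} $L$ gives
each vertex $v$ a list $L(v)$ of $a$ colors. A \emph{$b$-fold $L$-coloring}
$\vph$ selects a $b$-element set $\vph(v)\subseteq L(v)$ at each vertex so that
adjacent vertices get disjoint sets. A graph is \emph{$(a,b)$-choosable} if it
has such a coloring for every $a$-assignment. We study the case $a=2b$, the
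smallest ratio possible for a graph with an edge. An odd cycle is never
$(2m,m)$-choosable, so only bipartite graphs are of interest.

These notions are due to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. The
\emph{core} of a connected graph is what is left after repeatedly removing a
vertex of degree 1. Rubin~\cite{ERT} proved that the connected $(2,1)$-choosable
graphs are those whose core is $K_1$, an even cycle, or $\theta_{2,2,2s}$ (two
vertices joined by internally disjoint paths of lengths $2$, $2$, and $2s$).
Tuza and Voigt~\cite{TV} showed that these graphs are $(2m,m)$-choosable for all
$m$, and Voigt showed that no others are when $m$ is odd (see~\cite{GT}).

Even $m$ is harder. Cranston~\cite{C}, proving a conjecture of Meng, Puleo, and
Zhu~\cite{MPZ}, characterized the $(4,2)$-choosable graphs by a list of nine
types of core. For larger even $m$, particular families are known to be
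$(2m,m)$-choosable. For example, Xu and Zhu~\cite{XZ} handled two even cycles
joined by a path, as well as certain theta graphs. Alon, Tuza, and
Voigt~\cite{ATV} proved that each bipartite graph is $(2m,m)$-choosable once $m$
is divisible by enough small integers. In the other direction,
Cranston~\cite{C} observed that $\binom{2m}{m}$ four-cycles sharing a vertex
form a graph that is not $(2m,m)$-choosable. We know of no earlier description of
the whole class for any even $m\ge4$.

We give a description that holds for all $m$. A \emph{branch vertex} of a
connected graph $G$ is a vertex with degree at least 3 in the core. A
\emph{thread} is a component of the subgraph of the core induced by its vertices
of degree 2. Let
\[
\rho(G)=(\text{number of branch vertices})+(\text{number of threads}).
\]
So $\rho(G)=|V(G)|$ when $G$ has minimum degree at least 3. The \emph{reduced
core} is formed from the core by shortening threads, two vertices at a time,
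stopping as soon as a thread has at most four vertices. Let $q(m)$ be the least
positive integer that does not divide $m$, and define $\lambda(m)>1$ by
\[
\lambda(m)^{\lambda(m)}=q(m).
\]
Thus $\lambda\sim\log q/\log\log q$ as $q\to\infty$.

\begin{main-thm}
There are absolute constants $c,C>0$ such that the following hold for every
positive integer $m$ and every connected bipartite graph $G$.
\begin{enumerate}
\item[(i)] If $\rho(G)\le c\lambda(m)$, then $G$ is $(2m,m)$-choosable.
\item[(ii)] If $\rho(G)\ge C\lambda(m)$, then $G$ is not $(2m,m)$-choosable.
\item[(iii)] $G$ is $(2m,m)$-choosable if and only if its reduced core belongs to
a finite list $\F_m$ that depends only on $m$. Each graph in $\F_m$ has at most
$4C\lambda(m)$ vertices, and $\F_m$ can be computed from $m$ in time $m^{o(1)}$.
\end{enumerate}
As $q(m)\to\infty$ we can take $c=2-o(1)$ and $C=216+o(1)$, and the constant $2$
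is best possible.
\end{main-thm}

So the theorems of Rubin and Cranston, which determine $\F_1$ and $\F_2$, have an
analogue for every $m$. The size of the graphs in the list is governed by $q(m)$
and not by $m$. For instance, one absolute bound covers all $m$ not divisible by
6. Since $q(m)=O(\log m)$, the bound is always
$O(\log\log m/\log\log\log m)$. Part (ii) also shows that the divisibility
hypothesis of Alon, Tuza, and Voigt is needed for \emph{every} bipartite graph
with large $\rho$.

\begin{cor}\label{cor}
Let $G$ be connected and bipartite, and let $\rho=\rho(G)$.
\begin{enumerate}
\item[(a)] As $\rho\to\infty$, the least $m$ for which $G$ is $(2m,m)$-choosable
is $\exp(\rho^{\Theta(\rho)})$.
\item[(b)] Given $G$ and $m$, we can decide whether $G$ is $(2m,m)$-choosable in
time $O(|V(G)|+|E(G)|)+m^{o(1)}$.
\end{enumerate}
\end{cor}

For dense graphs we get sharp constants. By the known characterizations, the
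maximum of $|E(G)|-|V(G)|$ over connected $(2m,m)$-choosable graphs is 1 for odd
$m$ and 2 for $m=2$. We find its asymptotic value.

\begin{thm}\label{dense-thm}
Let $q(m)\to\infty$, and write $\lambda=\lambda(m)$.
\begin{enumerate}
\item[(a)] For $a,b\ge2$, the graph $K_{a,b}$ is $(2m,m)$-choosable if
$a+b\le(2-o(1))\lambda$, and is not if $a+b\ge(2+o(1))\lambda$.
\item[(b)] The maximum of $|E(G)|-|V(G)|$ over all connected $(2m,m)$-choosable
graphs $G$ is $(1+o(1))\lambda^2$.
\end{enumerate}
\end{thm}

We do not write out $\F_m$ for any new value of $m$. It is specified by the
algorithm in Section~\ref{list-sec}, and our results do not replace the explicit
list in~\cite{C}.

\subsection{Proof Outline}

Most of the work is in proving (ii). If all vertices of a tree have the same list
$M$ of $2m$ colors, then an $m$-fold coloring of the tree is just a balanced
$\pm1$ signing of $M$. This observation also underlies the Strong Minor Lemma
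in~\cite{C,MPZ}. Short paths outside the tree can be given lists that impose
linear inequalities on the signing. In Section~\ref{block-sec} we give a system
of at most $(2+o(1))\lambda$ inequalities that no balanced signing satisfies.

In Section~\ref{not-sec} we impose such a system in an arbitrary graph with large
$\rho$, using the leaves of a spanning tree. A typical difficult graph is a long
chain of 4-cycles glued at opposite vertices. There a cycle in the middle imposes
nothing unless the lists change along the tree, and changing the lists loses
control of the signing. We repeatedly replace one third of the list by new
colors, in such a way that the signs of the other colors can only decrease away
from the root. Each cycle then gives an inequality at the root, and two further
cycles force these inequalities to be tight.

In Section~\ref{are-sec} we prove (i) by adapting the argument of Alon, Tuza, and
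Voigt~\cite{ATV} so that a whole thread costs only one equation.
Section~\ref{list-sec} contains the algorithm and finishes the proof of the Main
Theorem. Section~\ref{dense-sec} proves Theorem~\ref{dense-thm}.

\subsection{Preliminaries}

From now on $G$ is connected and bipartite, with parts $A$ and $B$. We write
$\one_E$ for the indicator function of a set $E$. Choosability passes to
subgraphs, so to disprove it we only need to assign lists to a subgraph.

\begin{prop}\label{reduce-prop}
$G$ is $(2m,m)$-choosable if and only if its reduced core is.
\end{prop}
\begin{proof}
A vertex of degree 1 can always be colored last, so we can pass to the core. For
even $m$, Lemma~7.4 of~\cite{MPZ} says that replacing a path of five vertices of
degree 2 by a path of three does not affect $(2m,m)$-choosability. For odd $m$,
the same operation does not affect membership in Rubin's list.
\end{proof}

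For a path with lists and a color $c$, let $\alpha_c$ be the independence number
of the subgraph induced by the vertices whose lists contain $c$. The next lemma
is Lemma~2.2 of~\cite{MPZ}, where $\sum_c\alpha_c$ is computed greedily and is
called $S_L(P)$.

\begin{lem}\label{path-lem}
Let $m$ be even. Suppose the ends of a $k$-vertex path have lists of size at
least $m$ and its other vertices have lists of size $2m$. The path has an
$m$-fold coloring from these lists if and only if $\sum_c\alpha_c\ge km$.
\end{lem}

\begin{lem}\label{leaf-lem}
If $G$ has minimum degree at least 2, then $G$ has a spanning tree with at least
$\rho(G)/9$ leaves.
\end{lem}
\begin{proof}
This is clear for a cycle, so let $G$ have $b\ge1$ branch vertices and $t$
threads. Bankevich and Karpov~\cite{BK} proved that a connected graph of order at
least 2, with $b$ vertices of degree other than 2, has a spanning tree with
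$\ell\ge(b-2)/4+2$ leaves. Take such a tree. At most $b-1$ threads have all their
incident edges in the tree, and every other thread contains a leaf. Hence
$t\le b+\ell$, and $\rho(G)=b+t\le2b+\ell\le9\ell$.
\end{proof}

\section{Blocking families}\label{block-sec}

\begin{defn}
Let $M$ be a set of size $2m$. For $s:M\to\{-1,1\}$ and $E\subseteq M$, write
$s(E)=\sum_{c\in E}s(c)$. We call $s$ a \emph{signing} if $s(M)=0$. A \emph{half}
is an $m$-element subset of $M$. A signing \emph{respects} a family $\D$ of halves
if $s(D)\ge0$ for all $D\in\D$. The family \emph{forces} a statement if the
statement holds for every signing that respects the family. The family is
\emph{blocking} if no signing respects it.
\end{defn}

Blocking families are close relatives of uniform hypergraphs with positive
discrepancy. Alon, Kleitman, Pomerance, Saks, and Seymour~\cite{AKPSS} discovered
that the least number of edges in such a hypergraph is controlled by a smallest
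non-divisor. Better constructions were given by Alon and V\~u~\cite{AV} and by
Cherkashin and Petrov~\cite{CP}, and the asymptotic value
$2\log q/\log\log q$ was recently obtained in~\cite{Den}. So the estimate in
Lemma~\ref{block-lem} is a variant of a known one. We need one-sided inequalities
and a ground set of size exactly $2m$, and we include a full proof. The use of a
digit expansion of $q$, followed by a parity contradiction, follows~\cite{CP}.

\begin{lem}\label{force-lem}
Let $|M|=2m$. All sets below are subsets of $M$.
\begin{enumerate}
\item[(a)] If $|E|=|F|$, then four halves suffice to force $s(E)=s(F)$.
\item[(b)] If $\pi:M\to\{0,\ldots,2^t-1\}$ and $|E|=\sum_c\pi(c)$, then $8t$
halves suffice to force $s(E)=\sum_c\pi(c)s(c)$.
\item[(c)] If $k\ge2$ and $E_1,\ldots,E_k$ all have size $e$, where $ke\le m$,
then $k+O(\log k)$ halves suffice to force $s(E_1)=\cdots=s(E_k)$.
\end{enumerate}
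\end{lem}
\begin{proof}
(a) After removing $E\cap F$ from both sets, we can assume they are disjoint.
Pick $R$ of size $m-|E|$ disjoint from $E\cup F$. The halves $E\cup R$ and
$F\cup R$, together with their complements, force $s(E)=-s(R)=s(F)$.

(b) We use induction on $t$, the case $t=0$ being trivial. Write
$\pi=2\pi'+\one_{E_0}$ with $\pi'$ integer valued. Pick disjoint sets
$E_1,E_2\subseteq M\setminus E_0$, each of size $\sum_c\pi'(c)$. By induction we
can force $s(E_1)=\sum_c\pi'(c)s(c)$. By (a), eight more halves force
$s(E_2)=s(E_1)$ and $s(E)=s(E_0\cup E_1\cup E_2)$.

(c) Pick $R$ of size $m-e$ disjoint from every $E_i$. The halves $E_i\cup R$ and
the complement of $E_1\cup R$ force $s(E_i)\ge s(E_1)$ for all $i$. Now apply (b)
to $\sum_i\one_{E_i}$ and to $k\one_{E_1}$, using the same set $E$ of size $ke$
both times. This forces $\sum_is(E_i)=ks(E_1)$, so all the inequalities are tight.
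\end{proof}

Let $\beta(q)$ be the least integer such that, for every $m$ with $q(m)\le q$, a
set of size $2m$ has a blocking family of at most $\beta(q)$ halves.

\begin{lem}\label{block-lem}
We have $\beta(q)\le4q$ for all $q\ge 2$, and
$\beta(q)\le(2+o(1))\log q/\log\log q$ as $q\to\infty$.
\end{lem}
\begin{proof}
It suffices to construct families of these sizes when $q(m)=q$. We use twice the
fact that a positive real number that is not an even integer lies at distance
less than 1 from a positive odd integer.

Since $q\nmid m$, there is an odd $a$ with $|qa-2m|<q$. Arrange $M$ in a circle,
and let $E_1,\ldots,E_q$ be consecutive arcs of $a$ elements each. Using
Lemma~\ref{force-lem}(a), force $s(E_1)=\cdots=s(E_q)$. The sum $\sum_is(E_i)$
differs from $s(M)=0$ by at most $|qa-2m|<q$, so $s(E_1)=0$. This is impossible
since $a$ is odd, which proves the first bound.

Now let $q$ be large. Hadamard matrices exist for all orders $2^i12^j$, and the
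ratio of consecutive numbers of this form tends to 1. So there is one of order
$4h$ such that $k=4h-1$ satisfies
\[
h^{k-1}>q\qquad\text{and}\qquad k=(1+o(1))\log q/\log\log q.
\]
Normalize its first row and column to consist of 1s, and delete them. Let
$X=(x_{ji})$ be the $k\times k$ binary matrix that marks the entries equal to
$-1$. Each column of $X$ has $2h$ ones, and any two columns have $h$ ones in
common.

Write $q=\sum_{i=1}^kd_ih^{k-i}$ with $0\le d_i<h$, and note that $d_1=0$. Let
$q_1=0$ and $q_{i+1}=hq_i+d_i$, so $q_2=0$ and $q_{k+1}=q$. Let $K=k^4$, and pick
an odd $a$ with $|Kqa-m|<Kq$. Both $q-1$ and $q-2$ divide $m$, so
$m\ge(q-1)(q-2)\ge Kq$. Hence $Kqa\le2m$.

Choose pairwise disjoint subsets $Y_1,\ldots,Y_{k+1}$, $Z_1,\ldots,Z_k$, and
$U_0,\ldots,U_{\lfloor\log_2h\rfloor}$ of $M$ with
\[
|Y_i|=q_ia,\qquad |Z_j|=kqa-\sum_{i=1}^kx_{ji}|Y_i|,\qquad |U_t|=2^ta.
\]
Their total size is $O(k^2qa)=O(m/k^2)$, so it is at most $m/k$. For
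$1\le i\le k$, let $V_i$ be the union of sets $U_t$ that has size $(h-d_i)a$. For
$1\le i,j\le k$, let
\[
E_j=Z_j\cup\bigcup_{i:\,x_{ji}=1}Y_i,\qquad
F_i=Y_{i+1}\cup V_i\cup\bigcup_{j:\,x_{ji}=1}Z_j.
\]
Suppose that $\nu$ is an additive set function such that all $\nu(E_j)$ have a
common value $e$, and $\nu(U_t)=2^t\nu(U_0)$ for all $t$. By the properties of $X$,
\[
\nu(F_i)=\nu(Y_{i+1})+(h-d_i)\nu(U_0)+2he-h\nu(Y_i)-h\sum_{l=1}^k\nu(Y_l).
\]
Since $Y_1=Y_2=\emptyset$ and $d_1=0$, this gives
\begin{equation}\label{horner}
\nu(F_i)-\nu(F_1)=\nu(Y_{i+1})-h\nu(Y_i)-d_i\nu(U_0).
\end{equation}
Taking $\nu$ to be cardinality shows that all $F_i$ have the same size.

By Lemma~\ref{force-lem}(b,c), with $2k+O(\log^2k)$ halves we can force
$s(U_t)=2^ts(U_0)$ for all $t$, force all $s(E_j)$ to be equal, and force all
$s(F_i)$ to be equal. Now \eqref{horner} with $\nu=s$ gives $s(Y_i)=q_is(U_0)$, by
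induction on $i$. In particular, $s(Y_{k+1})=qs(U_0)$.

Finally, pick $S\subseteq M$ of size $Kqa$ and a half $D$ that differs from $S$ in
$|Kqa-m|$ elements. With $O(\log k)$ more halves, force $s(S)=Ks(Y_{k+1})$ and
$s(D)=0$. Then $Kq|s(U_0)|=|s(S)-s(D)|<Kq$, so $s(U_0)=0$. This is impossible,
since $|U_0|=a$ is odd. So the family is blocking.
\end{proof}

\section{Graphs that are not $(2m,m)$-choosable}\label{not-sec}

Let $L$ be a $2m$-assignment and $\vph$ an $m$-fold $L$-coloring. Define a signing
$s_v$ of each list $L(v)$ as follows. If $v\in A$, then $s_v$ is $+1$ exactly on
$\vph(v)$. If $v\in B$, then $s_v$ is $-1$ exactly on $\vph(v)$. For each edge $uv$
with $u\in A$ and $v\in B$, we have
\begin{equation}\label{edge}
s_u(c)\le s_v(c)\qquad\text{for all }c\in L(u)\cap L(v).
\end{equation}
If $L(u)=L(v)$, then $s_u=s_v$, since both sum to 0. So all vertices of a tree with
a common list have a common signing. We say that lists \emph{force} a statement
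if it holds for every $m$-fold coloring from those lists.

\begin{lem}\label{compare-lem}
Let $u$ and $v$ have lists of size $2m$, and let $E\subseteq L(u)$ and
$F\subseteq L(v)$, with $|E|=|F|$. Let $Q$ be a $u,v$-path. In each case below we
can give the interior vertices of $Q$ lists of size $2m$ that force
$s_u(E)\le s_v(F)$.
\begin{enumerate}
\item[(a)] $Q$ has length 2, $u,v\in A$, and $E\cap L(v)=\emptyset$.
\item[(b)] $Q$ has length 2 and $L(u)\cap L(v)=\emptyset$.
\item[(c)] $Q$ has length 3.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Give the middle vertex $y$ the list $E\cup(L(v)\setminus F)$. By \eqref{edge},
$s_u(E)-s_v(F)\le s_y(L(y))=0$.

(b) By (a), we can assume that $u,v\in B$. Give the middle vertex $y$ the list
$F\cup(L(u)\setminus E)$. Then $0=s_y(L(y))\le s_v(F)-s_u(E)$.

(c) The desired inequality is equivalent to
$s_v(L(v)\setminus F)\le s_u(L(u)\setminus E)$, so by symmetry we can assume that
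$u\in A$. Write $Q=uyxv$. Let $N$ be a set of $2m-|E|$ new colors, and let
$L(y)=E\cup N$ and $L(x)=F\cup N$. By \eqref{edge},
\[
s_u(E)\le s_y(E)=-s_y(N)\le-s_x(N)=s_x(F)\le s_v(F).\qedhere
\]
\end{proof}

For the rest of this section, let $\beta=\beta(2q(m))$. We first treat two
configurations on which a blocking family can be imposed directly.

\begin{lem}\label{direct-lem}
If $G$ contains either of the following, then $G$ is not $(2m,m)$-choosable.
\begin{enumerate}
\item[(a)] A tree $T_0$ and a matching of size $\beta$ in $G-V(T_0)$, such that
each matched vertex has a neighbor in $T_0$.
\item[(b)] Vertex-disjoint trees $T_0,T_1,\ldots,T_r$ and $\beta+2r$ further
vertices, each with a neighbor in $T_0$ and a neighbor in $T_1\cup\cdots\cup T_r$.
\end{enumerate}
\end{lem}
\begin{proof}
Give all vertices of $T_0$ a common list $M$, and write $s$ for their signing. Let
$\D$ be a blocking family on $M$ with $|\D|\le\beta$. It suffices to force
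$s(D)\ge0$ for each $D\in\D$.

In (a), each matching edge is the middle edge of a path of length 3 with both ends
in $T_0$. By Lemma~\ref{compare-lem}(c), we can use one such path for each $D$ to
force $s(M\setminus D)\le s(D)$.

In (b), for each $i\ge1$ give $T_i$ a common list of $2m$ new colors. Let $s_i$ be
its signing, and fix a half $E_i$ of this list. Assign each of the further
vertices to one $T_i$, with $i\ge1$, in which it has a neighbor. Fix $D_0\in\D$. If
$T_i$ is assigned at least two vertices, then by Lemma~\ref{compare-lem}(b) we use
two of them to force $s(D_0)\le s_i(E_i)$ and $s(M\setminus D_0)\le s_i(E_i)$. So
$s_i(E_i)\ge0$. Each other vertex assigned to $T_i$ can force $s_i(E_i)\le s(D)$
for a half $D$ of our choice. In total there are at least $\beta$ such vertices.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{chord-lem}
Let $m$ be even. Suppose that $G$ contains a tree $T$ and $5\beta+9$ further
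vertices, all in the same part and each with at least two neighbors in $T$. Then
$G$ is not $(2m,m)$-choosable.
\end{lem}
\begin{proof}
By symmetry, assume that the further vertices lie in $B$, and call them
\emph{chords}. For each chord, fix two of its neighbors in $T$ and call them its
\emph{ends}. All ends lie in $A$. By Lemma~\ref{direct-lem}(b) with $r=1$, we can
assume that each edge of $T$ separates the ends of at most $\beta+1$ chords.

Root $T$ arbitrarily. Let $z$ be a deepest vertex whose subtree contains both ends
of two chords, say $y_1$ and $y_2$. Let $T'$ be the tree formed by $z$ and the
subtrees of those children of $z$ whose subtrees contain an end of $y_1$ or $y_2$.
There are at most four such subtrees. Each contains both ends of at most one
chord, so it contains an end of at most $\beta+2$ chords. Thus at least $\beta+1$
chords have both ends in the tree $T''=T-(V(T')\setminus\{z\})$. Neither $y_1$ nor
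$y_2$ is among them. The trees $T'$ and $T''$ share only $z$, and we now root both
at $z$.

Let $p=\lfloor2m/3\rfloor$. Let $L(z)$ be a disjoint union $P\cup M\cup R$, where
$|P|=p$ and $|M|=2p$. So $|R|\le2$. Write $s=s_z$.

\begin{clm}\label{clm1}
The set $M$ has a blocking family $\D$ with $|\D|\le\beta$.
\end{clm}
Let $q=q(m)$. We show that $q(p)\le2q$. If $|R|=0$, then $m=3p/2$, so $2q\nmid p$.
If $|R|=1$, then $p$ is odd. If $|R|=2$, then $3p=2m-2\equiv2\pmod4$, so
$q(p)\le4\le2q$. \sqed

\begin{clm}\label{clm2}
Given at most $\beta+1$ halves $D$ of $M$, we can give lists to $T''-z$ and to the
chords with both ends in $T''$ that force $s(P)\le s(D)$ for each such $D$.
\end{clm}
Let $P_z=P$, and define $P_v$ for the other vertices of $T''$, working away from
$z$. If $v\in B$, then $P_v$ is the set given to the parent of $v$. If $v\in A$,
then $P_v$ consists of $p$ new colors. Let $L(v)=P_v\cup M\cup R$.

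Suppose $v$ has parent $w$. If $v\in B$, then $s_v=s_w$. If $v\in A$, then
$s_v\le s_w$ on $M\cup R$, by \eqref{edge}. Hence, for every $v\in V(T'')$ we have
$s_v\le s$ on $M\cup R$, and therefore $s_v(P_v)\ge s(P)$.

For each $D$, take a different chord with both ends in $T''$, and call its ends $u$
and $v$. These are distinct vertices of $A$, so $P_u\cap L(v)=\emptyset$. By
Lemma~\ref{compare-lem}(a), we can force $s_u(P_u)\le s_v(D)$. Then
$s(P)\le s_u(P_u)\le s_v(D)\le s(D)$. \sqed

\begin{clm}\label{clm3}
We can give lists to $y_1$, $y_2$, and vertices of $T'-z$ that force
$3s(P)+s(R)\ge0$.
\end{clm}
Among the ends of $y_1$ and $y_2$, let $u_1$ be one that is farthest from $z$ in
$T'$. By symmetry, it is an end of $y_1$. Let $u_2$ be an end of $y_2$ that is
farthest from $z$, with $u_2=u_1$ if possible. Let $v_i$ be the other end of $y_i$.
Note that $u_i\ne z$, and let $w_i$ be the parent of $u_i$. Delete from $T'$ all
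proper descendants of $u_1$; none is an end of $y_1$ or $y_2$. Let $W$ be the
subtree consisting of $u_2$ and its descendants. So $v_2\notin V(W)$.

If $u_1\ne u_2$, then we also delete the leaf $u_1$ from $T'$, and from $W$ if it
lies there. In that case $Q=w_1u_1y_1v_1$ is a path of length 3 that meets $T'$
only in its endpoints. In all cases, give the list $L(z)$ to every vertex of
the tree $T'-V(W)$. These vertices have signing $s$.

\textbf{Case 1: $u_1\ne u_2$ and neither endpoint of $Q$ is in $W$.}
Now $Q$ and $w_2u_2y_2v_2$ are paths of length 3 with endpoints in $T'-V(W)$. Their
interiors are disjoint from each other and from this tree. Split $M$ into halves
$M_1$ and $M_2$. By Lemma~\ref{compare-lem}(c), the two paths can force
$s(M_1)\le s(P)$ and $s(M_2)\le s(P)$. Hence
$0=s(P)+s(M)+s(R)\le3s(P)+s(R)$.

\textbf{Case 2: $u_1=u_2$, or some endpoint of $Q$ is in $W$.}
Give every vertex of $W$ the list $P\cup R\cup N_1\cup N_2$, where $N_1$ and $N_2$
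are disjoint sets of $p$ new colors. Let $s'$ be the signing of $W$. Since
$u_2\in A$, applying \eqref{edge} to $u_2w_2$ shows that $s'\le s$ on $P\cup R$. By
Lemma~\ref{compare-lem}(a), the chord $y_2$ can force $s'(N_2)\le s(P)$.

If $u_1=u_2$, then $W$ is a single vertex, and in the same way $y_1$ can force
$s'(N_1)\le s(P)$. Otherwise, one endpoint of $Q$ is in $W$; call the other $x$. By
Lemma~\ref{compare-lem}(c), the path $Q$ can force $s'(N_1)\le s_x(P)$. As $s_x$ is
$s$ or $s'$, again $s'(N_1)\le s(P)$. Therefore
\[
0=s'(P\cup R)+s'(N_1)+s'(N_2)\le3s(P)+s(R).
\]
This proves the claim. \sqed
\medskip

Fix $D_0\in\D$. Use the lists of Claim~\ref{clm3}, and those of Claim~\ref{clm2} for
the halves in $\D\cup\{M\setminus D_0\}$. Suppose there is an $m$-fold coloring. The
inequalities for $D_0$ and $M\setminus D_0$ give $2s(P)\le s(M)$, that is,
$3s(P)+s(R)\le0$. So $3s(P)=-s(R)$, by Claim~\ref{clm3}. Since $|R|\le2$, we get
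$s(P)=s(R)=0$, and thus $s(M)=0$. Now $s$ restricts to a signing of $M$ that
respects $\D$, a contradiction.
\end{proof}

\begin{thm}\label{nec-thm}
If $G$ is $(2m,m)$-choosable, then $\rho(G)<108\,\beta(2q(m))+162$.
\end{thm}
\begin{proof}
If $m$ is odd, then the core of $G$ is in Rubin's list, so $\rho(G)\le5$. So assume
that $m$ is even and, by passing to the core, that $G$ has minimum degree at least
2. Suppose that $\rho(G)\ge108\beta+162$. By Lemma~\ref{leaf-lem}, $G$ has a
spanning tree whose set $S$ of leaves has size at least $12\beta+18$. Take a
maximal matching in $G[S]$. It has fewer than $\beta$ edges, by
Lemma~\ref{direct-lem}(a) applied to the tree formed by the non-leaves. The
unmatched leaves form an independent set, and at least $5\beta+9$ of them lie in the
same part. Deleting these from the spanning tree leaves a tree that contains all
of their neighbors in $G$. This contradicts Lemma~\ref{chord-lem}.
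\end{proof}

\section{Graphs that are $(2m,m)$-choosable}\label{are-sec}

As in~\cite{ATV}, we split the colors into a set to be used on $A$ and a set to be
used on $B$. We follow this splitting only at the branch vertices. The first lemma
is a version of the decomposition argument in~\cite{AKPSS,ATV}.

\begin{lem}\label{split-lem}
Let $\rho\ge1$, and suppose that $q(m)>2(100\rho)^{\rho/2}$. Let
$d\in\{0,\pm1\}^\rho$ have first coordinate 1. Let $(z_c)_{c\in\Omega}$ be a finite
family of vectors in $\{0,\pm1,\pm2\}^\rho$ with nonnegative first coordinates. If
$\sum_{c\in\Omega}z_c=2md$, then $\sum_{c\in S}z_c=md$ for some $S\subseteq\Omega$.
\end{lem}
\begin{proof}
Call a subset of $\Omega$ \emph{regular of degree $t$} if its vectors sum to $td$.
Here $t$ must be a nonnegative integer. Removing a regular subset from a regular
set leaves a regular set, so $\Omega$ can be partitioned into minimal nonempty
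regular sets. We claim that each has degree at most
$h=\lfloor(100\rho)^{\rho/2}\rfloor$.

Let $Z$ be the set of distinct vectors $z_c$, so $|Z|\le5^\rho$. Consider the
rational cone of all $y\in\mathbb{R}^Z_{\ge0}$ such that $\sum_zy_zz=td$ for some
real $t$, which we call the degree of $y$. If $y$ generates an extreme ray, then
every real vector with support inside that of $y$ and with weighted sum in
$\mathbb{R}d$ is a multiple of $y$. So if $y$ has positive degree, then its support
is linearly independent. By Cramer's rule and Hadamard's inequality, this ray has
an integer generator of degree at most $(2\sqrt\rho)^\rho$. The rays of degree 0
also have integer generators.

By Carath\'eodory's theorem, the multiplicity vector of a minimal regular set is a
nonnegative combination of at most $5^\rho$ of these generators. No coefficient
exceeds 1, since otherwise that generator would give a smaller nonempty regular
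set. So the degree is at most $5^\rho(2\sqrt\rho)^\rho=(100\rho)^{\rho/2}$, as claimed.

Let $\Lambda=\operatorname{lcm}(1,\ldots,h)$. Every positive integer up to $2h$
divides $m$, and there is a prime in $(h,2h]$. So $\Lambda\mid m$ and
$m>h\Lambda$. For each $t\in\{1,\ldots,h\}$, group the parts of degree $t$ into
bundles of total degree $\Lambda$, for as long as possible. The parts left over have
total degree less than $h\Lambda<m$. So there are at least $m/\Lambda$ bundles, and
we let $S$ be the union of $m/\Lambda$ of them.
\end{proof}

\begin{thm}\label{suff-thm}
Let $\rho=\rho(G)\ge1$. If $q(m)>2(100\rho)^{\rho/2}$, then $G$ is $(2m,m)$-choosable.
\end{thm}
\begin{proof}
Note that $m$ is even. We can assume that $G$ is its own core. Even cycles are
$(2m,m)$-choosable~\cite{TV}, so assume that $G$ has a branch vertex. Fix a
$2m$-assignment $L$, and let $\Omega$ be the union of the lists. We will choose
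$S\subseteq\Omega$, color each branch vertex $v\in A$ with $L(v)\cap S$, and color
each branch vertex $v\in B$ with $L(v)\setminus S$. Adjacent branch vertices then get
disjoint sets.

We define vectors $z_c$ and $d$ with one coordinate for each branch vertex and one
for each thread, listing a branch vertex first. For a branch vertex $v$, let
$z_c(v)=\one_{L(v)}(c)$ and $d(v)=1$.

Now consider a thread $Q$, with $k_A$ vertices in $A$ and $k_B$ vertices in $B$. Let
$d(Q)=k_A-k_B\in\{0,\pm1\}$. Say that $c$ is \emph{available} at a vertex of $Q$ if
it is in the list of that vertex and is not used on an adjacent branch vertex. The
set of vertices where $c$ is available depends only on whether $c\in S$. Let
$\alpha_c^+$ and $\alpha_c^-$ be the independence number of the subgraph induced by
this set when $c\in S$ and when $c\notin S$, respectively. Only the ends of $Q$ can
be affected, so $|\alpha_c^+-\alpha_c^-|\le2$. A color in $S$ is available at every
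vertex of $V(Q)\cap A$ whose list contains it, and likewise for colors outside $S$
and $V(Q)\cap B$. So
\[
\sum_{c\in\Omega}\alpha_c^+\ge2mk_A\qquad\text{and}\qquad
\sum_{c\in\Omega}\alpha_c^-\ge2mk_B.
\]
Start with the numbers $\alpha_c^+-\alpha_c^-$. Since $|\Omega|\ge2m$, by only
decreasing them or by only increasing them we can reach integers
$z_c(Q)\in[-2,2]$ with $\sum_cz_c(Q)=2md(Q)$.

Let $S$ be given by Lemma~\ref{split-lem}. Each branch vertex gets exactly $m$
colors. For a thread $Q$, the numbers $z_c(Q)$ sum to $md(Q)$ over $S$, and also over
$\Omega\setminus S$. Let
$\sigma=\sum_{c\in S}\alpha_c^++\sum_{c\notin S}\alpha_c^-$. If the numbers for $Q$
were decreased, then
\[
\sigma\ge\sum_{c\in\Omega}\alpha_c^-+\sum_{c\in S}z_c(Q)\ge2mk_B+md(Q)=m(k_A+k_B).
\]
If they were increased, then
\[
\sigma\ge\sum_{c\in\Omega}\alpha_c^+-\sum_{c\notin S}z_c(Q)\ge2mk_A-md(Q)=m(k_A+k_B).
\]
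If $Q$ is a single vertex, this says that it has at least $m$ available colors.
Otherwise each end of $Q$ has lost at most $m$ colors, and Lemma~\ref{path-lem}
extends the coloring to $Q$. So the coloring extends to every thread.
\end{proof}

\section{The finite list}\label{list-sec}

Theorem~\ref{nec-thm} leaves finitely many reduced cores to examine for each $m$.
The next lemma lets us do this without running through all $2m$-assignments.

\begin{lem}\label{alg-lem}
Given $m$ and a bipartite graph $G$ with $n$ vertices, we can decide whether $G$ is
$(2m,m)$-choosable in time $\exp(2^{O(n)})\,(\log 2m)^{O(1)}$.
\end{lem}
\begin{proof}
The \emph{type} of a color is the nonempty set of vertices whose lists contain it.
Up to renaming colors, a $2m$-assignment is a vector $\mu$ of nonnegative integers,
indexed by types, with $\sum_t\mu_t\one_t=2m\one_{V(G)}$. Call an arbitrary
nonnegative integer vector $\mu$ \emph{solvable} if there are nonnegative integers
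$x_{t,I}$, one for each type $t$ and each independent set $I\subseteq t$, such that
\begin{equation}\label{system}
\sum_Ix_{t,I}=\mu_t\ \text{ for all }t,\qquad
\sum_{t,I}x_{t,I}(2\cdot\one_I-\one_t)=0.
\end{equation}
A $2m$-assignment admits an $m$-fold coloring exactly when its vector is solvable:
$x_{t,I}$ counts the colors of type $t$ that are used precisely on $I$.

Let $\Gamma=2\cdot3^n(3^n)!$. Suppose that $\mu_t\ge\Gamma$, and form $\mu'$ from
$\mu$ by adding 2 to $\mu_t$. We claim that $\mu$ is solvable if and only if $\mu'$
is. From a solution for $\mu$ we get one for $\mu'$ by adding 1 to both
$x_{t,t\cap A}$ and $x_{t,t\cap B}$.

Conversely, suppose $\mu'$ is solvable. Its system has a real solution in which
$x_{u,u\cap A}=x_{u,u\cap B}=\mu'_u/2$ for every type $u$, and all other variables are
0. We use the proximity theorem of Cook, Gerards, Schrijver, and Tardos~\cite{CGST}.
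It implies that if an integer linear system in $k$ variables has an integer
solution, and all subdeterminants of its matrix are at most $\Delta$ in absolute
value, then every real solution is within $k\Delta$ of some integer solution in the
maximum norm. For \eqref{system}, with the nonnegativity constraints, we have
$k\le3^n$ and $\Delta\le(3^n)!$. Since $\mu'_t/2\ge\Gamma/2+1$, some integer solution
has $x_{t,t\cap A}\ge1$ and $x_{t,t\cap B}\ge1$. Subtracting 1 from both proves the
claim.

Define the \emph{truncation} of $\mu$ by replacing each entry that is at least
$\Gamma$ by whichever of $\Gamma$ and $\Gamma+1$ has the same parity. By the claim,
$\mu$ is solvable if and only if its truncation is. There are at most
$(\Gamma+2)^{2^n}$ truncated vectors, and by exhaustive search we find all the
unsolvable ones in time $\exp(2^{O(n)})$. Such a vector $\bar\mu$ is the truncation of
a $2m$-assignment exactly when there are integers $y_t\ge0$, with $y_t=0$ whenever
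$\bar\mu_t<\Gamma$, such that
\[
\sum_t(\bar\mu_t+2y_t)\one_t=2m\one_{V(G)}.
\]
This is an integer program in $k\le2^n$ variables. Kannan's algorithm~\cite{K}
solves it in time $k^{O(k)}$ times a polynomial in its encoding length. The graph is
$(2m,m)$-choosable exactly when none of these programs is feasible.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Write $q=q(m)$ and $\lambda=\lambda(m)$, and fix $0<\varepsilon<1$. If
$1\le\rho\le(2-\varepsilon)\lambda$ and $q$ is large, then
\[
2(100\rho)^{\rho/2}\le2(200\lambda)^{(1-\varepsilon/2)\lambda}<\lambda^\lambda=q,
\]
so Theorem~\ref{suff-thm} applies. If $\rho(G)=0$, then $G$ is a tree, which is
$(2m,m)$-choosable for all $m$. This proves (i) with $c=2-o(1)$. It also proves (i)
with an absolute constant, chosen so that $c\lambda<1$ for the finitely many
remaining values of $q$.

By Lemma~\ref{block-lem}, $\beta(2q)$ is always finite, and it is at most
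$(2+o(1))\lambda$. So Theorem~\ref{nec-thm} gives (ii), both with an absolute constant
$C\ge1$ and with $C=216+o(1)$. By Lemma~\ref{direct-lem}(b), the graph
$K_{2,\beta(2q)+2}$ is not $(2m,m)$-choosable. It has $\rho=\beta(2q)+4$, so the
constant 2 cannot be increased.

For (iii), let $\F_m$ consist of the $(2m,m)$-choosable reduced cores, up to
isomorphism. Proposition~\ref{reduce-prop} gives the stated equivalence. A reduced
core other than $K_1$ has at most $4\rho$ vertices. So by (ii), each graph in $\F_m$
has at most $n=\lfloor4C\lambda\rfloor$ vertices. By Chebyshev's estimate,
$m\ge\operatorname{lcm}(1,\ldots,q-1)=e^{\Omega(q)}$ for $q\ge3$. Thus, as
$m\to\infty$, we have $q=O(\log m)$ and $n=o(\log\log m)$. Applying
Lemma~\ref{alg-lem} to every bipartite reduced core with at most $n$ vertices
produces $\F_m$ in time $\exp(2^{O(n)})(\log2m)^{O(1)}=m^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
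By Theorem~\ref{suff-thm}, it is sufficient that $m$ be divisible by all positive
integers up to $2(100\rho)^{\rho/2}$. By (ii), for large $\rho$ it is necessary that
$m$ be divisible by all positive integers up to $(\rho/C)^{\rho/C}$. Since
$\operatorname{lcm}(1,\ldots,x)=e^{\Theta(x)}$, this proves (a). For (b), compute the
reduced core in linear time and look it up in $\F_m$.
\end{proof}

\section{Dense graphs}\label{dense-sec}

In a dense graph nearly every vertex can be used in Lemma~\ref{direct-lem}(b). This
removes the loss of a constant factor.

\begin{proof}[Proof of Theorem~\ref{dense-thm}]
Let $\beta=\beta(2q(m))$, so $\beta\le(2+o(1))\lambda$.

(a) The first assertion follows from the Main Theorem, since
$\rho(K_{a,b})\le a+b$. For the second, let $T_0$ and $T_1$ be two disjoint edges.
Every other vertex has a neighbor in each. By Lemma~\ref{direct-lem}(b), $K_{a,b}$ is
not $(2m,m)$-choosable when $a+b\ge\beta+6$.

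(b) The lower bound is given by $K_{a,a}$ with $a=(1-o(1))\lambda$. For the upper
bound, let $G$ be connected and $(2m,m)$-choosable, so $\rho(G)=O(\lambda)$. Passing
to the core does not change $|E(G)|-|V(G)|$, and each thread contributes at most 1
to this difference. So it suffices to bound the number of edges joining two branch
vertices.

From the subgraph induced by the branch vertices, repeatedly delete a vertex of
degree less than $d=\lambda^{2/3}$. This removes $O(\lambda^{5/3})$ edges. If nothing
remains, then we are done. Otherwise we have a graph $H$ with $O(\lambda)$ vertices
and minimum degree at least $d$. Since $H$ is bipartite, it is enough to show that
$|V(H)|\le(2+o(1))\lambda$.

An $n$-vertex graph with minimum degree $\delta$ has a dominating set of size at most
$n(1+\ln(\delta+1))/(\delta+1)$; see~\cite[Theorem~1.2.2]{AS}. So $H$ has a dominating
set $W$ of size $O(\lambda^{1/3}\log\lambda)=o(d)$. While $G[W]$ is disconnected, add
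to $W$ the vertices of a shortest path in $G$ that joins two different components of
$G[W]$. By minimality, a vertex at distance at least 2 along this path from both
endpoints has no neighbor in the current $W$, so it is not in $H$. Thus each step
adds at most two vertices of $H$. We obtain a tree $T_0$ in $G$ that dominates $H$ and
contains $o(d)$ vertices of $H$.

The graph $H'=H-V(T_0)$ has minimum degree at least $d/2$, so it has a dominating set
$U$ of size $o(\lambda)$. Every vertex of $H'-U$ has a neighbor in $T_0$ and a neighbor
in $U$. Apply Lemma~\ref{direct-lem}(b), with the vertices of $U$ as the trees
$T_1,\ldots,T_r$. This gives $|V(H')|-|U|<\beta+2|U|$. Hence
$|V(H)|\le\beta+o(\lambda)\le(2+o(1))\lambda$, as required.
\end{proof}

We close with two problems that we have not settled. The first is to find the best
constant $C$ in the Main Theorem; we did not try to optimize 216. The second is to
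decide whether, for each bipartite graph $G$, the values of $m$ for which $G$ is
$(2m,m)$-choosable are exactly the multiples of a single integer. If so, then
$(2m,m)$-choosability implies $(2km,km)$-choosability for every $k$. Erd\H{o}s,
Rubin, and Taylor~\cite{ERT} asked whether this implication holds at every ratio,
and counterexamples are known at larger ratios~\cite{DHS,GX,HL}.

\end{document}
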